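# Optimal Harnack inequalities on weighted graphs and a criterion for the random conductance model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove elliptic and parabolic Harnack inequalities on graphs with degenerate weights and a general speed measure. The range of integrability exponents in the parabolic inequality is exact, and the constants have optimal growth. For the constant speed walk in dimension $d\ge3$ we bound the best parabolic Harnack constant from both sides, for every distribution of the weights. As an application we determine, for all $d\ge2$, the marginal laws for which every ergodic random conductance model satisfies the parabolic Harnack inequality on large balls.

## 1. Introduction

Let $a$ be a measurable field of symmetric matrices on $\mathbb R^d$ with eigenvalues in $[1,\Lambda]$. Moser [15, 16] showed that positive solutions of $\nabla\cdot a\nabla u=0$ and of $\partial_tu=\nabla\cdot a\nabla u$ satisfy the elliptic and the parabolic Harnack inequality (EHI and PHI). Bombieri and Giusti [9] found the optimal growth $\exp(C\sqrt\Lambda)$ of the elliptic constant.

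For $a\in L^p$ and $a^{-1}\in L^q$, Trudinger [17] proved the EHI when $1/p+1/q<2/d$, and Bella and Schäffner [7] reached the optimal range $1/p+1/q<2/(d-1)$. Recently the constant $\exp\big(C(\|a\|_p\|a^{-1}\|_q)^{1/2}\big)$ was obtained in the first range in [3] and in the second in [4].

On graphs, Delmotte [11] treated uniformly elliptic weights, and Andres, Deuschel and Slowik [2] treated weights in Trudinger's range. Here we ask exactly which distributions of the weights give a PHI, and with what constant.

### 1.1. The model

Let $G=(V,E)$ be an infinite connected graph with graph distance $\operatorname{dist}$ and closed balls $B(x,r)$. We use the geometric hypothesis of [2].

**Assumption 1.1.** There are $d\ge2$ and $C_{\rm reg},C_{\rm riso}>0$ such that for all $x\in V$ and $r\ge1$:

(i) $C_{\rm reg}^{-1}r^d\le|B(x,r)|\le C_{\rm reg}r^d$;

(ii) every $A\subset B(x,r)$ with $|A|<\frac12|B(x,r)|$ contains at least $C_{\rm riso}|A|/r$ vertices with a neighbour in $B(x,r)\setminus A$.

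Given conductances $\omega:E\to(0,\infty)$ and a speed measure $\pi:V\to(0,\infty)$, put
$$\mu(x)=\sum_{y\sim x}\omega(x,y),\qquad \nu(x)=\sum_{y\sim x}\frac1{\omega(x,y)},\qquad \mathcal L_\pi f(x)=\frac1{\pi(x)}\sum_{y\sim x}\omega(x,y)\big(f(y)-f(x)\big).$$
The choices $\pi=\mu$ and $\pi=1$ give the constant and the variable speed random walk (CSRW and VSRW).

Fix $x_0\in V$ and $n\ge1$, and write $B(r)=B(x_0,r)$ and $B=B(n)$. Let $C_{\rm EH}=C_{\rm EH}(x_0,n)$ be the least constant such that
$$\max_{B(n/2)}u\le C_{\rm EH}\min_{B(n/2)}u$$
whenever $u\ge0$ on $B(n+1)$ and $\mathcal L_\pi u=0$ on $B$. Let $C_{\rm PH}=C_{\rm PH}(x_0,n)$ be the least constant such that
$$\max_{[n^2/4,\,n^2/2]\times B(n/2)}u\le C_{\rm PH}\min_{[3n^2/4,\,n^2]\times B(n/2)}u$$
whenever $u\ge0$ on $[0,n^2]\times B(n+1)$ and $\partial_tu=\mathcal L_\pi u$ on $[0,n^2]\times B$.

For $f\ge0$, let $\|f\|_p=(|B|^{-1}\sum_Bf^p)^{1/p}$. Let $f^*$ be the non-increasing rearrangement of $f|_B$ on $(0,1]$, each vertex having mass $1/|B|$. Put $f^{**}(s)=s^{-1}\int_0^sf^*$, so that $f^{**}(s)\le s^{-1/p}\|f\|_p$ for $p\ge1$.

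### 1.2. Harnack inequalities on graphs

For $1/p+1/q<2/d$, Theorems 1.3 and 1.4 of [2] bound $\log C_{\rm EH}$, and $\log C_{\rm PH}$ for the CSRW, by an unspecified power of $\|\mu\|_p$ and $\|\nu\|_q$. The parabolic bound also involves a doubling ratio of $\mu$.

Fix $0<\gamma<2/(d-1)$ and set
$$\Lambda=\sup_{0<s\le1}s^\gamma\mu^{**}(s)\nu^{**}(s).$$
Then $\Lambda\ge1$, and $\Lambda\le\|\mu\|_p\|\nu\|_q$ if $1/p+1/q\le\gamma$.

**Theorem 1.2 (Elliptic Harnack inequality).** *Under Assumption 1.1, $\log C_{\rm EH}\le C\sqrt\Lambda$.*

This is the counterpart on graphs of the bound in [4]. For the parabolic inequality, fix $\beta\in(0,1]$ and set
$$\Gamma=\|\mu\|_1\|1/\pi\|_\beta,\qquad \varrho(s)=\int_0^1\nu^*(v)(s+v)^{\frac2d-2}\,dv,\qquad \phi(s)=s\,\pi^{**}(s)\,\varrho(s).$$
Roughly, $\varrho(s)$ is the largest resistance that can surround a set of density $s$, and $n^2\phi(s)$ is the longest time for which such a set can hold the walk.

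The function $\varrho$ is continuous and strictly decreasing, with $\varrho(0+)=\infty$. Define $s_k$ by $\varrho(s_k)=2^k\varrho(1)$, and put $\phi_k=\phi(s_k)$ for $k\ge0$. For this sequence, or any other non-negative sequence, let
$$K_\phi(\lambda)=\sup\{k+1:\lambda\phi_k>1\},\qquad \Psi_\phi(\lambda)=\sum_{k\ge0}\chi(\lambda\phi_k),\qquad D_\phi(T)=\sup_{\lambda>0}\big\{K_\phi(\lambda)+\Psi_\phi(\lambda)-T\lambda\big\},$$
where $\chi(t)=\min\{t,\sqrt t\}$ and $\sup\emptyset=0$.

**Theorem 1.3 (Parabolic Harnack inequality).** *Under Assumption 1.1 there are $C,\kappa>0$, depending only on $d,C_{\rm reg},C_{\rm riso},\gamma,\beta$, such that*
$$\log C_{\rm PH}\le C\big(D_\phi(\kappa)+\sqrt\Lambda+\Gamma\big).$$

**Corollary 1.4.** *Let $p,q,r\in[1,\infty]$ satisfy*
$$\frac1p+\frac1q<\frac2{d-1}\qquad\text{and}\qquad\frac1r+\frac1q<\frac2d.\tag{1.1}$$
*Then*
$$\log C_{\rm PH}\le C\Big(\|\pi\|_r\|\nu\|_q+\big(\|\mu\|_p\|\nu\|_q\big)^{1/2}+\|\mu\|_1\|1/\pi\|_\beta\Big).\tag{1.2}$$
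*In particular, the CSRW satisfies $\log C_{\rm PH}\le C\|\mu\|_p\|\nu\|_q$ if $1/p+1/q<2/d$.*

Proposition 5.2 shows that the conclusion fails on $\mathbb Z^d$ for every triple outside (1.1), endpoints included. It also shows that the growth in Theorem 1.2 and in (1.2) is attained.

For the VSRW, (1.1) reads $1/p+1/q<2/(d-1)$ and $q>d/2$. In this range an oscillation decay on $\mathbb Z^d$ was proved in [8], and the PHI beyond Trudinger's range was asked for in [6, Remark 3].

For the CSRW in $d\ge3$, our bound is optimal for each individual distribution of the weights.

**Theorem 1.5 (The best constant).** *Let $d\ge3$, let $a,b:(0,1]\to[1,\infty)$ be non-increasing, and put $z_i=4^{-i}a(2^{-di})\,b(2^{-di})$ for $i\ge0$. Let $C^*_{a,b}$ be the supremum of $C_{\rm PH}(0,n)$ for the CSRW on $\mathbb Z^d$, over all $n$ and all $\omega$ with $\mu^*\le2d\,a$ and $\nu^*\le2d\,b$. Then, with constants depending only on $d$,*
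$$c\,D_z(C)-C\le\log C^*_{a,b}\le C\,D_z(c).$$

By Lemma A.1, $C^*_{a,b}$ is therefore finite if $\sum z_i<\infty$ and $iz_i\to0$. It is infinite unless $\sum z_i<\infty$ and $\sup iz_i<\infty$.

### 1.3. The method

We use no parabolic iteration. Elliptic estimates for $\mathcal L_\pi-\lambda$, with explicit dependence on $\lambda$, give bounds on the heat kernel of the ball. The on-diagonal bound comes from spectral projections and the off-diagonal bound from complex $\lambda$. The lower bound comes from large real $\lambda$ and analyticity in time. A balayage argument as in [5, 11] then gives the PHI. For a different passage from elliptic to parabolic inequalities, see [14].

The elliptic estimates are De Giorgi iterations. Gaining one dimension by adapting the cut-off functions is the idea of Bella and Schäffner [7]. Since a general graph has no Sobolev inequality on spheres, we select the cut-offs by a covering argument. The chains of balls are standard [13]. Rearranging the coefficient goes back to [1], and the level-set bound in Lemma 4.1 is in the spirit of [10].

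### 1.4. Application to the random conductance model

Let $d\ge2$ be an integer. Let $F$ be a law on $(0,\infty)$ with finite mean and quantile function $F^{-1}$, scaled so that $F^{-1}(1/2)=1$. For $s\in(0,1]$ put
$$a(s)=F^{-1}(1-s/2),\qquad b(s)=\frac1{F^{-1}(s/2)},\qquad \tilde b(s)=b(s)+\int_s^1b(v)\frac{dv}v.$$
Consider the condition
$$\int_0^1\big(ab\log(ab)\big)^{d/2}\,ds<\infty\quad\text{if }d\ge3,\qquad\int_0^1a\,\tilde b\log\tilde b\,ds<\infty\quad\text{if }d=2.\tag{1.3}$$
An *$F$-environment* is a stationary ergodic field of conductances on $\mathbb Z^d$ in which every edge has law $F$.

**Theorem 1.6.** *Consider the CSRW.*

*(i) If (1.3) holds, there is $C^*=C^*(d,F)<\infty$ such that in every $F$-environment, almost surely, $\limsup_{n}C_{\rm PH}(x_0,n)\le C^*$ for all $x_0$.*

*(ii) If (1.3) fails, there is an $F$-environment in which $\limsup_nC_{\rm PH}(0,n)=\infty$ almost surely.*

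For example, for bounded conductances in $d\ge3$ the exact condition is $\mathbb E\big[(\omega^{-1}\log(1+\omega^{-1}))^{d/2}\big]<\infty$, while [2] requires $\mathbb E[\omega^{-q}]<\infty$ for some $q>d/2$. We do not obtain criteria of this precision for the EHI or for the VSRW.

Section 2 contains the functional inequalities, and Sections 3 and 4 prove the EHI and the PHI. Optimality is treated in Section 5 and random conductances in Section 6. Constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on Assumption 1.1 and on the fixed exponents.

## 2. Sobolev and Poincaré inequalities

### 2.1. Setup and preliminaries

We write $\langle f\rangle=|B|^{-1}\sum_Bf$ and, for $A\subset B$,
$$[A]=\langle1_A\rangle,\qquad f[A]=\langle f1_A\rangle,\qquad f(A)=\sum_Af,\qquad (f)_A=f(A)/|A|.$$
With $\nabla f(e)$ the increment of $f$ along an edge $e$, put
$$\Delta f(x)=n^2\sum_{y\sim x}\omega(x,y)\big(f(y)-f(x)\big),\qquad \mathcal E(f,g)=\frac{n^2}{|B|}\sum_e\omega(e)\nabla f(e)\nabla g(e).$$
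Let $\mathcal E(f)=\mathcal E(f,f)$, and let $\mathcal E_{B'}$ be the sum restricted to edges inside $B'$. If $g$ vanishes off $B$, then $\mathcal E(f,g)=-\langle g\Delta f\rangle$. After dividing time by $n^2$, the heat equation reads $\pi\partial_tu=\Delta u$. We abbreviate $K=K_\phi$ and $\Psi=\Psi_\phi$.

Multiplying $\omega$ and $\pi$ by a common factor changes none of the quantities in Theorems 1.2 and 1.3. In Sections 2–4 we therefore assume $\varrho(1)=1$. Since $\mu\nu\ge1$ and $\varrho(ts)\le t^{-2}\varrho(s)$ for $t\le1$,
$$1\le\langle\nu\rangle\le4,\qquad\tfrac14\le\langle\mu\rangle\le\Lambda,\qquad s_k\le2^{-k/2},\qquad \pi[A]\le2^{-k}\phi_k\ \text{ if }[A]\le s_k.\tag{2.1}$$
By the co-area formula (see [2, Section 2.2]), Assumption 1.1 gives
$$\sum_{B(x,r)}\big|f-(f)_{B(x,r)}\big|\le Cr\sum_{e\subset B(x,r)}|\nabla f(e)|.\tag{2.2}$$

Balls of bounded radius $n\le n_0$ can be dealt with at once. For $x\in B$ and $y\sim x$ we then have
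$$\omega(x,y)/\mu(x)\ge c/\Lambda,\qquad \mu(x)/\pi(x)\le C\Gamma,\qquad\omega(x,y)/\pi(x)\ge c/\phi_0.$$
The first bound gives $C_{\rm EH}\le(C\Lambda)^{n_0}$. By the other two, the walk follows a given path in $B$ of length at most $n$, and then rests until a given time in $[n^2/4,n^2]$, with probability at least $ce^{-C\Gamma}(1+\phi_0)^{-n_0}$. As $\log(1+\phi_0)\le\Psi(1)\le D_\phi(\kappa)+\kappa$, both theorems hold in this case. From now on $n\ge n_0$ for a large constant $n_0$.

### 2.2. A modified distance

Fix $\varepsilon_0>0$ with $\gamma(d-1+\varepsilon_0)\le2-2\varepsilon_0$.

**Lemma 2.1.** *There is a non-decreasing function $\psi$ of $\operatorname{dist}(x_0,\cdot)$ with*
$$\frac{\operatorname{dist}(x_0,x)}n-\frac1{100}\le\psi(x)\le\frac{\operatorname{dist}(x_0,x)}n,\qquad|\nabla\psi|\le\frac1n,$$
*for which $m(x)=n^2\sum_{y\sim x}\omega(x,y)(\psi(x)-\psi(y))^2\le\mu(x)$ has the following property. If $x,x'\in B$, $m(x)m(x')>0$ and $1\le2^j\le n$, then*
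$$\mu\big(B\cap B(x,2^{j+2})\big)\,\nu\big(B\cap B(x',2^{j+2})\big)\le C\Lambda\,4^{jd}\,(n/2^j)^{2-2\varepsilon_0}.\tag{2.3}$$

*Proof.* Let $\sigma_j=c_0(2^j/n)^{d-1+\varepsilon_0}$ with $c_0\le1$. Call $x\in B$ *$j$-bad for $\mu$* if
$$\mu\big(B\cap B(x,2^{j+2})\big)>|B(x,2^{j+2})|\,\mu^{**}(\sigma_j),$$
and likewise for $\nu$.

If $W\ge\sigma_j|B|$, a subset of $B$ with at most $W$ points has $\mu$-mass at most $W\mu^{**}(\sigma_j)$. Hence disjoint balls $B(x,2^{j+2})$ with centres that are $j$-bad for $\mu$ have total volume less than $\sigma_j|B|$. A maximal such family has at most $C\sigma_j(n/2^j)^d$ members, and every point that is $j$-bad for $\mu$ lies within $2^{j+3}$ of a centre. So $\operatorname{dist}(x_0,\cdot)$ takes at most $Cc_0n(2^j/n)^{\varepsilon_0}$ values on these points. The same holds for $\nu$.

Call all these values, for all $j$, bad radii. If $c_0$ is small, there are at most $n/200$ of them. Let $n\psi(x)$ be the number of integers $0\le i<\operatorname{dist}(x_0,x)$ such that neither $i$ nor $i+1$ is bad. Then $m$ vanishes at all bad points. Finally, (2.3) follows from $\mu^{**}(\sigma_j)\nu^{**}(\sigma_j)\le\Lambda\sigma_j^{-\gamma}$. ∎

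For $t\le9/10$, the set $B_t=\{\psi\le t\}$ is a ball centred at $x_0$ with $B(tn)\subset B_t\subset B$. For
$$\tfrac12\le t<t+h\le\tfrac9{10},\quad h\ge\tfrac2n,\qquad\text{put}\qquad\eta_{t,h}=\big(1-2(\psi-t)_+/h\big)_+.\tag{2.4}$$
Then $\eta_{t,h}=1$ on $B_t$, every edge meeting its support lies in $B_{t+h}$, and $|\nabla\eta_{t,h}|\le2|\nabla\psi|/h$.

### 2.3. Local Sobolev inequalities

**Proposition 2.2.** *There is $\varepsilon\in(0,1/d]$ with the following property. Let $B'=B(n')$ with $n'\ge n/3$, and let $f\ge0$ on $B'$. Suppose that $S=\{f>0\}$ satisfies $S\subset B$ and $|S|\le|B'|/2$. Then:*

*(i) $\langle f\rangle\le C[S]^{1/d}\mathcal E_{B'}(f)^{1/2}$;*

*(ii) if $f\ge1$ on a non-empty set $A$, then $\varrho([A])\,\mathcal E_{B'}(f)\ge c$;*

*(iii) $\langle mf^2\rangle\le C\Lambda[S]^{2\varepsilon}\mathcal E_{B'}(f)$.*

Here $f$ is extended by zero. Taking $n'$ large, we see that (i)–(iii) hold, with $\mathcal E$ in place of $\mathcal E_{B'}$, for every $f\ge0$ vanishing off $B$.

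*Proof.* We may take $n'$ to be an integer. Let $g(y)=\sum_{z\in B',z\sim y}|f(z)-f(y)|$ for $y\in B\cap B'$, and $g=0$ elsewhere. By Cauchy–Schwarz, $n^2\langle g^2/\nu\rangle\le2\mathcal E_{B'}(f)$.

For $x\in B'$, let $x=z_0,z_1,\dots$ be a geodesic to $x_0$, continued by $z_i=x_0$. The balls $U_\rho=B(z_\rho,\rho)$, $0\le\rho\le n'$, increase from $\{x\}$ to $B'$, and $U_\rho\subset B(x,2\rho)$. Applying (2.2) along the radii $\min\{2^j,\rho\}$ gives
$$|f(x)-(f)_{U_\rho}|\le C\sum_{j\ge0:\,2^j<2\rho}R_j(x),\qquad R_j(x)=2^{j(1-d)}g\big(B(x,2^{j+1})\big).\tag{2.5}$$
In particular, with $I(x,y)=(1+\operatorname{dist}(x,y))^{1-d}$,
$$|f(x)-(f)_{B'}|\le C\sum_yI(x,y)g(y).\tag{2.6}$$
By volume regularity, $\sum_{x\in A}I(x,y)\le C|A|^{1/d}$ for every finite set $A$.

(i) Summing (2.6) over $S$ gives $\sum f\le\frac12\sum f+C|S|^{1/d}\sum g$. Moreover $\langle g\rangle\le Cn^{-1}\mathcal E_{B'}(f)^{1/2}$ by Cauchy–Schwarz and (2.1).

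(ii) Replacing $f$ by $\min\{f,1\}$, we may assume $(f)_{B'}\le1/2$. Averaging (2.6) over $A$ gives $1/2\le C\sum gh$, where $h(y)=|A|^{-1}\sum_{x\in A}I(x,y)$. We have $h\le C|A|^{1/d-1}$, and the mean of $h$ over any set $A'$ is at most $C|A'|^{1/d-1}$. Thus
$$h^*(v)\le C|B|^{1/d-1}([A]+v)^{1/d-1}.$$
By Cauchy–Schwarz and the Hardy–Littlewood rearrangement inequality,
$$\tfrac14\le C|B|^2\langle g^2/\nu\rangle\langle\nu h^2\rangle\le C\,\mathcal E_{B'}(f)\,\varrho([A]).$$

(iii) Use (2.5) with $\rho=\lceil n[S]^{1/(2d^2)}/4\rceil$. Since $[S]\ge1/|B|$, we have $\rho\le Cn[S]^{1/(2d^2)}$. By Cauchy–Schwarz,
$$R_j(x)^2\le4^{j(1-d)}\,\nu\big(B\cap B(x,2^{j+1})\big)\sum_{y\in B(x,2^{j+1})}g(y)^2/\nu(y).$$
The points of $B(y,2^{j+1})$ at which $m>0$ lie within $2^{j+2}$ of any one of them. Exchanging the sums and using (2.3), we obtain
$$\langle mR_j^2\rangle\le C\Lambda(2^j/n)^{2\varepsilon_0}\mathcal E_{B'}(f).$$
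By (i), $(f)_{U_\rho}\le C(n/\rho)^d\langle f\rangle\le C[S]^{1/(2d)}\mathcal E_{B'}(f)^{1/2}$. Since $\langle m\rangle\le\Lambda$, the triangle inequality gives (iii) with $\varepsilon=\min\{\varepsilon_0/(2d^2),1/(2d)\}$. ∎

## 3. Elliptic Harnack inequality

### 3.1. Mean value inequalities

**Proposition 3.1.** *Let $\alpha>0$. If $u\ge0$ and $\Delta u\ge0$ on $B$, then $\max_{B(n/2)}u\le C\Lambda^C\|u\|_\alpha$.*

*Proof.* Let $\|u\|_\alpha=1$. For $\ell\ge0$ put $v=(u-\ell)_+$ and
$$N(t,\ell)=\langle mv^21_{B_t}\rangle^{1/2}+\langle v1_{B_t}\rangle.$$
Let $\eta=\eta_{t,h}$. Since $\Delta v\ge0$,
$$\mathcal E(\eta v)=\mathcal E(\eta^2v,v)+\frac{n^2}{|B|}\sum_{e=\{x,y\}}\omega(e)v(x)v(y)\nabla\eta(e)^2\le Ch^{-2}\langle mv^21_{B_{t+h}}\rangle.$$
Proposition 2.2 (i) and (iii), applied to $\eta v$, give
$$N(t,\ell)\le C\sqrt\Lambda\,h^{-1}\big[\{u>\ell\}\cap B_{t+h}\big]^{\varepsilon}N(t+h,\ell).\tag{3.1}$$
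This also holds for $0<h<2/n$, because $h^{-1}[A]^\varepsilon\ge c$ for every non-empty $A$ in that case.

We have $[\{u>\ell\}]\le\ell^{-\alpha}$ and $N(t,0)\le2\sqrt\Lambda\,\ell+N(t,\ell)$. Taking $\ell=(C\sqrt\Lambda/h)^{1/(\alpha\varepsilon)}$ in (3.1), we get
$$N(t,0)\le\tfrac12N(t+h,0)+(C\Lambda/h)^{C_1}.$$
Iterate this from $t=7/10$ with steps $h_i=\frac15(1-\tau)\tau^i$, where $\tau^{C_1}=3/4$. It follows that $N(7/10,0)\le C\Lambda^C$.

Next let $t_k=\frac12+\frac152^{-k}$, $\ell_k=(1-2^{-k})\ell$ and $N_k=N(t_k,\ell_k)$. Since $[\{u>\ell_{k+1}\}\cap B_{t_k}]\le2^{k+1}N_k/\ell$, (3.1) gives
$$N_{k+1}\le C\sqrt\Lambda\,4^k\ell^{-\varepsilon}N_k^{1+\varepsilon}.$$
Hence $N_k\to0$ if $\ell\ge C\Lambda^{1/(2\varepsilon)}N_0$, and then $u\le\ell$ on $B_{1/2}$. ∎

We shall also apply this on sub-balls of $B$ of radius at least $cn$. The constant $\Lambda$ of such a ball is at most $C\Lambda$.

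**Lemma 3.2.** *Let $\lambda\ge0$, let $u>0$ and $\Delta u\le\lambda\pi u$ on $B$, and put $w=-\log u$. For $t,h$ as in (2.4) and $\ell\in\mathbb R$, let $A=\{w>\ell\}\cap B_{t+h}$ and $X=\lambda\pi[A]+4h^{-2}m[A]$. Then for every $H>0$,*
$$\mathcal E_{B_t}\big(\min\{(w-\ell)_+,H\}\big)\le2X\min\{1,H\}.$$

*Proof.* Let $\eta=\eta_{t,h}$ and $\varphi=\eta^21_A/u$. Then
$$\lambda\pi[A]\ge\langle\varphi\Delta u\rangle=\frac{n^2}{|B|}\sum_{\{x,y\}}\omega(x,y)(u_y-u_x)(\varphi_x-\varphi_y).$$
Only edges in $B_{t+h}$ contribute. If $x,y\in A$, then
$$(u_y-u_x)(\varphi_x-\varphi_y)=\Big(\eta_x\sqrt{u_y/u_x}-\eta_y\sqrt{u_x/u_y}\Big)^2-(\eta_x-\eta_y)^2.$$
This is always at least $-(\nabla\eta)^2$, and it is at least $(\nabla w)^2$ for edges in $B_t$.

If $x\in A$ and $y\notin A$, the product equals $\eta_x^2(e^{|\nabla w|}-1)\ge0$. For edges in $B_t$ this is at least $|\nabla w|+\frac12(\nabla w)^2$.

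Let $J(\ell)$ be $n^2|B|^{-1}\sum\omega|\nabla w|$, summed over the edges of $B_t$ with exactly one endpoint in $\{w>\ell\}$. We have shown
$$\tfrac12\mathcal E_{B_t}((w-\ell)_+)+J(\ell)\le X.$$
This gives the bound $2X$. Since $X$ is non-increasing in $\ell$, the energy in the statement is also at most $\int_\ell^{\ell+H}J\le HX$. ∎

**Proposition 3.3 (Weak Harnack inequality).** *Let $\lambda\ge0$, $u\ge0$, and $\Delta u\le\lambda\pi u$ on $B$. If $u\ge1$ on at least half of $B(n/2)$, then*
$$\min_{B(3n/4)}u\ge\exp\big(-C\sqrt\Lambda-C\Psi(\lambda)\big).$$

*Proof.* As $B$ is connected, $u>0$ on $B$. Put $w=-\log u$. Lemma 3.2 with $\ell<\min_Bw$ gives $\mathcal E_{B_{4/5}}(w)\le C(\lambda\phi_0+\Lambda)$. Since $w\le0$ on a set of density at least $c$, (2.2) and Cauchy–Schwarz give $\langle w_+1_{B_{4/5}}\rangle\le C(\lambda\phi_0+\Lambda)^{1/2}$. So there is a level
$$\ell_0\le C(\lambda\phi_0+\Lambda)^{1/2}\le C\big(\sqrt\Lambda+\Psi(\lambda)\big)$$
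with $|\{w>\ell_0\}\cap B_{4/5}|\le|B(n/2)|/2$.

With a large constant $C_2$, put
$$t_k=\frac34+\frac1{20(k+1)},\qquad Y_k=\lambda\phi_k+\Lambda(k+1)^42^{-\varepsilon k},\qquad\ell_{k+1}=\ell_k+\chi(C_2Y_k),$$
and let $A_k=\{w>\ell_k\}\cap B_{t_k}$. We claim that
$$[A_k]\le s_k\qquad\text{and}\qquad m[A_k]\le\Lambda2^{-(1+\varepsilon)k}.$$
This is clear for $k=0$. Suppose that it holds for $k$ and that $A_{k+1}\neq\emptyset$. Then $2^{-k/2}\ge1/|B|$, so $k\le C\log n$ and $h=t_k-t_{k+1}\ge2/n$.

By (2.1), Lemma 3.2 applies on $B'=B_{t_{k+1}}$ with $X\le C2^{-k}Y_k$. Let $H=\chi(C_2Y_k)$, so that $\max\{H,H^2\}=C_2Y_k$. The function $f=\min\{(w-\ell_k)_+/H,1\}$ then satisfies
$$\mathcal E_{B'}(f)\le C2^{-k}/C_2.$$
On $B'$ it is supported in $A_k\subset A_0$, and it equals $1$ on $A_{k+1}$. For $C_2$ large, Proposition 2.2 (ii) gives $\varrho([A_{k+1}])\ge2^{k+1}$, that is, $[A_{k+1}]\le s_{k+1}$. Part (iii) gives
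$$m[A_{k+1}]\le C\Lambda s_k^{2\varepsilon}2^{-k}/C_2\le\Lambda2^{-(1+\varepsilon)(k+1)}.$$
This proves the claim.

Hence $A_k=\emptyset$ for large $k$. As $\chi$ is subadditive, on $B(3n/4)$ we have
$$w\le\ell_0+\sum_k\chi(C_2Y_k)\le C\big(\sqrt\Lambda+\Psi(\lambda)\big).\qquad∎$$

### 3.2. From mean value inequalities to the Harnack principle

For $\lambda\ge0$ and $y\in B$, let $G_\lambda(\cdot,y)$ vanish off $B$ and solve $(\lambda\pi-\Delta)G_\lambda(\cdot,y)=|B|1_{\{y\}}$ on $B$. This kernel is symmetric. We fix a function $0\le\eta_0\le1$ supported in $B(3n/4)$, equal to $1$ on $B(n/2)$, and with $\mathcal E(\eta_0)\le C\langle\mu\rangle$.

**Proposition 3.4.** *For $x,y\in B(3n/4)$ we have $G_\lambda(x,y)\ge\exp\big(-C\sqrt\Lambda-C\Psi(\lambda)\big)$.*

*Proof.* Let $M$ be a median of $G_\lambda(\cdot,y)$ on $B(n/2)$, and let $A=\{z\in B(n/2):G_\lambda(z,y)\le M\}$. Let $f$ minimise $\mathcal E(f)+\lambda\langle\pi f^2\rangle$ among functions equal to $1$ on $A$ and to $0$ off $B$.

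On $B$, the function $\zeta=(\lambda\pi-\Delta)f$ is non-negative and supported in $A$. Its mean $\langle\zeta\rangle$ equals the minimal value, which is at most $C\Lambda+\lambda\phi_0$ by comparison with $\eta_0$. By Proposition 3.3,
$$e^{-C\sqrt\Lambda-C\Psi(\lambda)}\le f(y)=\langle G_\lambda(\cdot,y)\zeta\rangle\le M(C\Lambda+\lambda\phi_0).$$
Thus $M\ge e^{-C\sqrt\Lambda-C\Psi(\lambda)}$. Now apply Proposition 3.3 to $G_\lambda(\cdot,y)/M$. ∎

*Proof of Theorem 1.2.* Let $B'=B(3n/4)$, and let $\partial B'$ be the set of its points with a neighbour outside $B'$. Let $u\ge0$ be harmonic on $B$. Define $v=u$ on $B'$ and $v=0$ off $B$, and let $v$ be harmonic on $B\setminus B'$. By the maximum principle, $0\le v\le u$.

Hence $\zeta=-\Delta v$, which equals $\Delta(u-v)$ on $B'$, is non-negative on $B$ and supported in $\partial B'$. On $B'$ we have $u(x)=\langle G_0(x,\cdot)\zeta\rangle$. In view of Proposition 3.4, it remains to show that $G_0(x,z)\le C\Lambda^C$ for $x\in B(n/2)$ and $z\in\partial B'$.

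The balls $B(x,n/10)$ and $B(z,n/10)$ are disjoint subsets of $B$. Proposition 3.1 with $\alpha=1$, applied in each variable, gives $G_0(x,z)\le C\Lambda^C\langle f\rangle$, where $f(x')=\langle G_0(x',\cdot)\rangle$. Since $-\Delta f=1$ on $B$, Proposition 2.2 (i) gives $\langle f\rangle^2\le C\mathcal E(f)=C\langle f\rangle$. ∎

## 4. Parabolic Harnack inequality

Let $\mathcal A=-\pi^{-1}\Delta$, with zero values off $B$. Let $\lambda_j$ be its eigenvalues and $\varphi_j$ its eigenfunctions, normalised by $\langle\pi\varphi_j^2\rangle=1$. Put
$$q_t(x,y)=\sum_je^{-\lambda_jt}\varphi_j(x)\varphi_j(y).$$
Then $e^{-t\mathcal A}f(x)=\langle q_t(x,\cdot)\pi f\rangle$ and $G_\lambda=\int_0^\infty e^{-\lambda t}q_t\,dt$. Set
$$t_0=1/32,\qquad\Theta=D_\phi(\kappa)+\sqrt\Lambda+\Gamma\ge1.$$
The constant $\kappa$ is chosen below, and the constants $C$ do not depend on it.

### 4.1. Upper bounds on the heat kernel

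**Lemma 4.1.** *Let $\lambda>0$. If $g\ge0$ vanishes off $B$ and $\mathcal Ag\le\lambda g$ on $B$, then*
$$\max g^2\le C\lambda\exp\big(CK(C\lambda)+C\Psi(C\lambda)\big)\langle\pi g^2\rangle.$$

*Proof.* Let $\ell_k$ be the least $\ell\ge0$ with $[\{g>\ell\}]\le s_k$, and let $h_k=\ell_{k+1}-\ell_k$. For large $k$ we have $\ell_k=\max g$. If $\ell_k>0$, then $[\{g\ge\ell_k\}]>s_k$. So Proposition 2.2 (ii) gives
$$\ell_k^2\le C2^k\mathcal E(g)\le C2^k\lambda\langle\pi g^2\rangle.\tag{4.1}$$
In the same way, with $f=\min\{(g-\ell_k)_+,h_k\}$,
$$h_k^2\le C2^k\mathcal E(f)\le C2^k\mathcal E(f,g)\le C2^k\lambda h_k\langle\pi g1_{\{g>\ell_k\}}\rangle.$$
We have $g1_{\{g>\ell_k\}}\le\ell_{k+1}1_{\{g>\ell_k\}}+\sum_{j>k}h_j1_{\{g>\ell_j\}}$. By (2.1), it follows that
$$h_k\le\delta_k\ell_{k+1}+\sum_{j>k}2^{k-j}\delta_jh_j,\qquad\delta_j=C_3\lambda\phi_j.$$

Let $k_0=K(12C_3\lambda)$, so that $\delta_j\le1/12$ for $j\ge k_0$. We show by downward induction that $\ell_{k+1}\le\frac32\ell_k$ for $k\ge k_0$. If this holds for all $j>k$, then $h_j\le(3/2)^{j-k}\ell_{k+1}$ for $j>k$. Hence
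$$h_k\le\delta_k'\ell_{k+1},\qquad\delta_k'=\sum_{j\ge k}(3/4)^{j-k}\delta_j\le\tfrac13,$$
which completes the induction step.

The last display also gives $\ell_{k+1}\le e^{2\delta_k'}\ell_k$. Finally,
$$\sum_{k\ge k_0}\delta_k'\le4\sum_{j\ge k_0}\delta_j\le\Psi(12C_3\lambda),$$
and (4.1) with $k=k_0$ concludes the proof. ∎

**Proposition 4.2 (On-diagonal bound).** *If $\kappa$ is small enough, then $|q_t(x,y)|\le e^{C\Theta}$ for all $x,y\in B$ and all complex $t$ with $\operatorname{Re}t\ge t_0$.*

*Proof.* Let $f$ be a combination of eigenfunctions with $\lambda_j\le\lambda$, normalised by $\langle\pi f^2\rangle=1$. Put
$$g=\sum_{i\ge0}(2\lambda)^{-i}|\mathcal A^if|.$$
Since $\mathcal A|h|\le|\mathcal Ah|$ for every $h$, we have $\mathcal Ag\le2\lambda g$. Moreover $|f|\le g$ and $\langle\pi g^2\rangle\le4$. Applying Lemma 4.1 and taking the supremum over $f$, we obtain
$$e_\lambda(x):=\sum_{\lambda_j\le\lambda}\varphi_j(x)^2\le C\lambda\exp\big(CD_\phi(\kappa)+C\kappa\lambda\big).$$
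If $C\kappa\le t_0/2$, this gives $q_{t_0}(x,x)=t_0\int_0^\infty e^{-\lambda t_0}e_\lambda(x)\,d\lambda\le e^{C\Theta}$. The claim follows by Cauchy–Schwarz. ∎

**Proposition 4.3 (Off-diagonal bound).** *If $x\in B(n/2)$, $y\in B$, $\operatorname{dist}(x,y)>n/5$ and $0\le t\le1$, then $q_t(x,y)\le C\Lambda^C\Gamma^4$.*

*Proof.* For $\operatorname{Re}z=1$, let $v=\int_0^\infty e^{-zt}q_t(\cdot,y)\,dt$. Then $\langle\pi|v|\rangle\le1$. Put $r_i=4^{-i}n/6$ and $U_i=B(x,r_i)$. On $U_0$ we have $\Delta v=z\pi v$. Since $|n^2\mu+z\pi|\ge n^2\mu$, the functions $|v|$ and $|v|^2$ are subharmonic there.

Let $1/\alpha=1+1/\beta$, so that $\|f\|_\alpha\le\|\pi f\|_1\|1/\pi\|_\beta$ for $f\ge0$. By Proposition 3.1 and (2.1),
$$\max_{U_1}|v|\le C\Lambda^C\|1/\pi\|_\beta\le C\Lambda^C\Gamma.$$

For $1\le i\le6$, choose $\eta$ equal to $1$ on $B(x,r_i/2)$, with $|\nabla\eta|\le C/n$, and such that all edges meeting its support lie in $U_i$. Let
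$$P=\langle\pi\eta^2|v|^2\rangle,\qquad E=\frac{n^2}{|B|}\sum_{\{x',y'\}}\omega(x',y')\,\frac{\eta(x')^2+\eta(y')^2}2\,|v(x')-v(y')|^2.$$
Testing the equation with $\eta^2\bar v$ and using Cauchy–Schwarz gives
$$|zP+E|\le CE^{1/2}\langle\mu\rangle^{1/2}\max_{U_i}|v|.$$
As $\operatorname{Re}z>0$, the left side is at least $(|z|P+E)/\sqrt2$. Hence $P\le C|z|^{-1}\langle\mu\rangle\max_{U_i}|v|^2$. Proposition 3.1, applied to $|v|^2$ on $B(x,r_i/2)$, now gives
$$\max_{U_{i+1}}|v|^2\le C\Lambda^C\|1/\pi\|_\beta P\le C\Lambda^C\Gamma|z|^{-1}\max_{U_i}|v|^2.$$
After six steps, $|v(x)|\le C\Lambda^C\Gamma^4|z|^{-3}$. We conclude by inverting the Laplace transform along the line $\operatorname{Re}z=1$. ∎

### 4.2. Near-diagonal lower bounds

**Proposition 4.4.** *If $\kappa$ is small enough, then $q_t(x,y)\ge e^{-C\Theta}$ for $x,y\in B(3n/4)$ and $t\in[1/4,1]$.*

*Proof.* Let $Q=\int_0^{t_0}q_t\,dt$. By Propositions 3.4 and 4.2, for $\lambda\ge1$ and $x,y\in B(3n/4)$,
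$$Q(x,y)\ge G_\lambda(x,y)-\int_{t_0}^\infty e^{-\lambda t}q_t(x,y)\,dt\ge e^{-C\Theta-C\kappa\lambda}-e^{C\Theta-\lambda t_0}.$$
Fix $\kappa$ so that also $C\kappa\le t_0/2$ here, and take $\lambda$ to be a large multiple of $\Theta$. Then $Q(x,y)\ge e^{-C\Theta}$.

By Hölder's inequality,
$$\langle\pi\eta_0^2\rangle\ge\pi[B(n/2)]\ge c/\|1/\pi\|_\beta=c\langle\mu\rangle/\Gamma.$$
The spectral theorem and Jensen's inequality therefore give
$$\langle\pi\eta_0\,e^{-2t_0\mathcal A}\eta_0\rangle\ge\langle\pi\eta_0^2\rangle\exp\Big(-2t_0\frac{\mathcal E(\eta_0)}{\langle\pi\eta_0^2\rangle}\Big)\ge e^{-C\Theta}.$$
Since $Q(x,\cdot)\ge e^{-C\Theta}\eta_0$ and $Q(\cdot,y)\ge e^{-C\Theta}\eta_0$, the semigroup property yields
$$\int_0^{t_0}\!\!\int_0^{t_0}q_{2t_0+t+t'}(x,y)\,dt\,dt'\ge e^{-C\Theta}.$$
So $q_t(x,y)\ge e^{-C\Theta}$ for some $t\in[1/16,1/8]$.

The function $t\mapsto q_t(x,y)$ is holomorphic and bounded by $e^{C\Theta}$ on $\{\operatorname{Re}t>t_0\}$. Lemma A.2 thus gives
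$$\int_{1/16}^1|\log q_s(x,y)|\,ds\le C\Theta\qquad\text{for all }x,y\in B(3n/4).$$
For $t\in[1/4,1]$ and $s\in[1/16,1/8]$ we have
$$q_t(x,y)\ge\big\langle\pi1_{B(n/2)}\,q_s(x,\cdot)\,q_{t-s}(\cdot,y)\big\rangle.$$
Averaging over $s$ and applying Jensen's inequality, we obtain $q_t(x,y)\ge\pi[B(n/2)]e^{-C\Theta}\ge e^{-C\Theta}$. ∎

### 4.3. From heat kernel bounds to the Harnack principle

*Proof of Theorem 1.3.* Let $u\ge0$ solve $\pi\partial_tu=\Delta u$ on $[0,1]\times B$, and let $B'=B(3n/4)$. Define $v=u$ on $B'$ and $v=0$ off $B$. On $B\setminus B'$, let $v$ solve the equation with zero initial values. By the maximum principle, $0\le v\le u$.

Hence $\zeta=\pi\partial_tv-\Delta v$, which equals $\Delta(u-v)$ on $B'$, is non-negative on $B$ and supported in $\partial B'$. By Duhamel's formula, for $x\in B'$,
$$u(t,x)=\big\langle q_t(x,\cdot)\,\pi\,u(0,\cdot)1_{B'}\big\rangle+\int_0^t\big\langle q_{t-s}(x,\cdot)\,\zeta(s,\cdot)\big\rangle\,ds.$$
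Let $x,y\in B(n/2)$, $t_1\in[1/4,1/2]$ and $t_2\in[3/4,1]$. By Propositions 4.2–4.4,
$$q_{t_1}(x,z)\le e^{C\Theta}q_{t_2}(y,z)\quad(z\in B'),\qquad q_{t_1-s}(x,z)\le e^{C\Theta}q_{t_2-s}(y,z)\quad(z\in\partial B',\ 0\le s\le t_1).$$
Therefore $u(t_1,x)\le e^{C\Theta}u(t_2,y)$. ∎

*Proof of Corollary 1.4.* The conditions (1.1) are open, so we may assume $q<\infty$. Take $\gamma=1/p+1/q$, and let $P=\|\pi\|_r\|\nu\|_q$. Splitting the integral at $v=s$ gives $\varrho(s)\le C\|\nu\|_qs^{2/d-1-1/q}$. Hence
$$\phi_k\le CPs_k^{2/d-1/r-1/q}\le CP2^{-ck}.$$
It follows that $K(\lambda)+\Psi(\lambda)\le C\sqrt{\lambda P}$, and so $D_\phi(\kappa)\le CP$. For the CSRW take $r=p$ and $\beta=1$, and use $1/\mu\le\nu$. ∎

## 5. Optimality

From now on $G=\mathbb Z^d$, we drop the normalisation $\varrho(1)=1$, and we write $\mathcal E^\omega(f)=\sum_e\omega(e)\nabla f(e)^2$. In the examples $x_0=0$.

**Lemma 5.1.** *If $f\neq0$ is supported in $A\subset B(n/2)$, then*
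$$\log\frac{\pi(B(n/2))}{\pi(A)}\le\log C_{\rm PH}+\frac{n^2\mathcal E^\omega(f)}{2\sum\pi f^2}.$$

*Proof.* Let $\varphi\ge0$ be a principal Dirichlet eigenfunction of $-\mathcal L_\pi$ on $A$ with $\max\varphi=1$. Its eigenvalue $\lambda$ is at most $\mathcal E^\omega(f)/\sum\pi f^2$. Solve the heat equation on $B$ with initial value $\varphi$ and zero values outside. Then $\max u(n^2/2,\cdot)\ge e^{-\lambda n^2/2}$ on $A$. The total mass does not increase, so $\min_{B(n/2)}u(n^2,\cdot)\le\pi(A)/\pi(B(n/2))$. ∎

### 5.1. The exponents

The next examples are variants of known ones: insulated wires (see [4, 12]), N. Berger's traps [2, Theorem 5.4], and constant anisotropic coefficients [3].

**Proposition 5.2.** *Let $p,q,r\in[1,\infty]$.*

*(i) If $d\ge3$ and $1/p+1/q\ge2/(d-1)$, there are weights $\omega_n$ for which $\|\mu\|_p$ and $\|\nu\|_q$ are bounded and $C_{\rm EH}(0,n)\to\infty$.*

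*(ii) If $1/r+1/q\ge2/d$, there are $\omega_n,\pi_n$ for which $\|\mu\|_\infty,\|\nu\|_q,\|\pi\|_r,\|1/\pi\|_\infty$ are bounded and $C_{\rm PH}(0,n)\to\infty$. The same holds for the CSRW with $\|\mu\|_r$ and $\|\nu\|_q$ bounded.*

*(iii) Let $\omega=1$ in direction $e_1$, let $\omega=L\ge1$ in the other directions, and let $\pi\equiv P$. Then*
$$\liminf_nC_{\rm EH}\ge\cosh(\sqrt L/2),\qquad\liminf_n\log C_{\rm PH}\ge\max\{P,\,3L/(4P)\}.$$

Since $C_{\rm PH}\ge C_{\rm EH}$, parts (i) and (ii) cover every triple outside (1.1). Indeed, for $d=2$ the first condition fails only if $p=q=1$, and then the second fails as well. In (iii), the right side of (1.2) is of order $P+\sqrt L+L/P$, which is comparable to the lower bound.

*Proof.* (i) Put $\omega=n^{(d-1)/p}$ on the edges of the first axis, $\omega=n^{-(d-1)/q}$ on the other edges meeting it, and $\omega=1$ elsewhere. Let $g=\cosh(\theta x_1)/\cosh(\theta(n+1))$ on the axis and $g=0$ off it, where
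$$\cosh\theta-1=(d-1)\,n^{-(d-1)(1/p+1/q)}\le(d-1)n^{-2}.$$
Then $g$ is subharmonic. The function $u$ that is harmonic on $B$ and equal to $g$ outside thus satisfies $u(0)\ge g(0)\ge c$. On the other hand, $u(\lfloor n/2\rfloor e_2)$ is at most the probability that simple random walk from this point reaches a neighbour of the axis before leaving $B$. For $d\ge3$ this tends to zero.

(ii) Choose $0\le\alpha\le d/r$ and $0\le\alpha'\le d/q$ with $\alpha+\alpha'=2$. Put conductance $n^\alpha$ on $e=\{0,e_1\}$, conductance $n^{-\alpha'}$ on the adjacent edges, and $1$ elsewhere. Let $\pi=\mu$. If $\alpha<d$, Lemma 5.1 with $f=1_e$ gives $C_{\rm PH}\ge cn^{d-\alpha}$.

If $\alpha=d=2$, replace $n^\alpha$ by $n^2/\log n$. Take $f=1$ on $e$, supported in $B(\sqrt n)$, with $\mathcal E^\omega(f)\le C/\log n$. This gives $C_{\rm PH}\ge c\log n$.

For the first statement of (ii), keep this $\pi$ and reset $\omega(e)=1$.

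(iii) Use the harmonic function $\cosh(\theta x_1)\cos(x_2/n)$, where $\cosh\theta-1=L(1-\cos\frac1n)$, so that $n\theta\to\sqrt L$. For the parabolic bound use the caloric functions
$$\exp\big(\theta x_1+2t(\cosh\theta-1)/P\big)\ \text{ with }\theta=2P/n,\qquad e^{-\sigma t}\prod_i\cos(x_i/n),$$
where $\sigma=2(1+(d-1)L)(1-\cos\frac1n)/P$. ∎

### 5.2. The best constant

For the CSRW we take $\gamma=2/d$ and $\beta=1$. Splitting the integral defining $\varrho(s)$ at $v=s$ shows that $\varrho(s)\ge\frac14s^{2/d-1}\nu^{**}(s)$, and that a reverse bound holds if $d\ge3$. With Chebyshev's integral inequality for monotone functions, this gives
$$\Gamma\le\Lambda\le4\sup_s\phi(s),\qquad\text{and}\qquad\phi(s)\le Cs^{2/d-1}\int_0^s\mu^*\nu^*\,dv\quad\text{if }d\ge3.\tag{5.1}$$

*Proof of Theorem 1.5. Step 1: Upper bound.* By (5.1), for $s\in(2^{-d(j+1)},2^{-dj}]$,
$$\phi(s)\le C\sum_{i\ge j}2^{j-i}z_i.$$
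Since $\varrho(2^{-d}s)\le4^d\varrho(s)$, this interval contains at most $2d+1$ of the points $s_k$. All of them have $k\le2d(j+1)$.

The function $\chi$ is subadditive, and $\chi(\theta t)\le\sqrt\theta\,\chi(t)$ for $\theta\le1$. Hence $K_\phi(\lambda)\le CK_z(C\lambda)$ and $\Psi_\phi(\lambda)\le C\Psi_z(C\lambda)$. It follows that $D_\phi(\kappa)\le CD_z(c)$.

Moreover, $\sup z_i\ge z_0\ge1$. Optimising over $\lambda$ a single term of $\Psi_z$ gives $\sup z_i\le D_z(c)$ for small $c$. So $\sqrt\Lambda+\Gamma\le CD_z(c)$ by (5.1), and Theorem 1.3 gives the upper bound.

*Step 2: The environment.* Fix $I\in\mathbb N$ and let $n\to\infty$. Put $r=n/(8d)$ and $Q_i=\{|x|_\infty\le2^{-i}r\}$. Write $a_i=a(2^{-di})$ and $b_i=b(2^{-di})$.

For $0\le i\le I$ and $x\in Q_i\setminus Q_{i+1}$, give the edge $\{x,x+e_j\}$ conductance $a_i$ if $x_j$ is even and $1/b_i$ if $x_j$ is odd. All other edges have conductance $1$. For large $n$ and $i\le I$, at most $2^{-di}|B|$ vertices lie in or next to $Q_i$. Hence $\mu^*\le2d\,a$ and $\nu^*\le2d\,b$.

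*Step 3: The term $\Psi_z$.* Inside the $i$-th shell, the coordinates of the CSRW $Y$ are independent periodic walks. They converge under diffusive scaling to Brownian motions whose variance per unit time is at most $4/(a_ib_i)$.

The exit time $\tau'$ of standard Brownian motion from $[-1,1]^d$ satisfies $\mathrm E\,e^{-t\tau'}\le e^{-c\chi(t)}$. For large $t$ this follows from the bound $d/\cosh\sqrt{2t}$, and for bounded $t$ from convexity.

Let $\tau$ be the exit time of $Y$ from $Q_0$. Starting from $0$, the walk must reach the middle layer of each shell and then move a distance $2^{-i}r/8$ inside that shell. These movements occupy disjoint time intervals before $\tau$. By the strong Markov property,
$$\limsup_n\mathrm P_0(\tau\le n^2)\le e^\lambda\limsup_n\mathrm E_0\,e^{-\lambda\tau/n^2}\le\exp\Big(\lambda-c\sum_{i\le I}\chi(\lambda z_i)\Big).$$

The function $u(t,x)=\mathrm P_x(Y_t\notin Q_0)$ is caloric, and $u(n^2,0)\le\mathrm P_0(\tau\le n^2)$. Away from $Q_0$ the walk is a simple random walk, so $u(n^2/4,\lfloor n/2\rfloor e_1)\ge c$. Letting $I\to\infty$, we obtain
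$$\log C^*_{a,b}\ge c\Psi_z(\lambda)-\lambda-C.\tag{5.2}$$

*Step 4: The term $K_z$.* Suppose that $\lambda z_i>1$. If $a_i>2^{(d-1/2)i}$, then $z_i\ge2^{i/2}$, and (5.2) with $\lambda=1$ gives $\log C^*_{a,b}\ge ci-C$.

Otherwise take $I\ge i$. Let $f$ be a bump function of width comparable to $2^{-i}n$, supported in the $i$-th shell and constant on each block $2y+\{0,1\}^d$. Only edges of conductance $1/b_i$ contribute to its energy, so
$$\frac{n^2\mathcal E^\omega(f)}{\sum\mu f^2}\le\frac C{z_i}\le C\lambda.$$
Its support has $\mu$-mass at most $C2^{-di}a_in^d\le C2^{-i/2}\mu(B(n/2))$. Lemma 5.1 gives $\log C^*_{a,b}\ge ci-C\lambda-C$.

Thus $\log C^*_{a,b}\ge cK_z(\lambda)-C\lambda-C$. Averaging this with (5.2) and taking the supremum over $\lambda$ completes the proof. ∎

## 6. The random conductance model

In this section constants may depend on $F$.

*Proof of Theorem 1.6 (i). Step 1: Reduction.* Let
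$$\theta(x)=\tfrac12\sup\big\{s\in(0,1]:\ 1/b(s)\le\omega(e)\le a(s)\text{ for all }e\ni x\big\}.$$
Then $\mathbb P(\theta(0)<s)\le4ds$. Let $\theta_n$ be the non-decreasing rearrangement of $\theta|_B$ on $(0,1]$, and put $a_n=a\circ\theta_n$ and $b_n=b\circ\theta_n$. We have $\mu^*\le2d\,a_n$ and $\nu^*\le2d\,b_n$. For non-increasing $h\ge0$, the ergodic theorem gives
$$\limsup_n\int_0^1h(\theta_n)\,ds\le4d\int_0^1h\,ds\quad\text{almost surely}.\tag{6.1}$$

Call a sequence $f_n\ge0$ *tame* if, for each $\delta\in(0,1]$, almost surely $\limsup_n\int_0^\delta f_n\le\epsilon(\delta)$. Here $\epsilon(\delta)<\infty$ depends only on $d,F,\delta$ and tends to zero with $\delta$. If $h$ is non-increasing and integrable, then $h(\theta_n)$ is tame: apply (6.1) to $(h-M)_+$ with $M$ large.

We shall find a tame sequence such that, for large $n$ and all $s\le\delta\le1$,
$$\int_0^\delta\mu^*\varrho\,dv+\phi(s)\log\frac{e\varrho(s)}{\varrho(1)}\le C\Big(\int_0^\delta f_n\Big)^{2/d}.\tag{6.2}$$
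This suffices. With $\delta=1$, it bounds $\sup\phi$, and hence $\Lambda$ and $\Gamma$ by (5.1). Next choose $\delta$ so that the right side is eventually at most $\kappa/8$, and choose $k_0$ with $2^{-k_0/2}\le\delta$. Then $k\phi_k\le\kappa/4$ for $k\ge k_0$, and
$$\sum_{k\ge k_0}\phi_k=\int_0^\delta\mu^*(v)\sum_{k\ge k_0:\,s_k\ge v}\varrho(s_k)\,dv\le2\int_0^\delta\mu^*\varrho\,dv\le\frac\kappa4.$$
Lemma A.1 now bounds $D_\phi(\kappa)$, and Theorem 1.3 gives the result.

*Step 2: $d\ge3$.* Let $X=a_nb_n$ and $f_n(s)=(X(s)\log(e/s))^{d/2}$. Distinguishing whether $X(s)\ge s^{-1/d}$, we get
$$f_n(s)\le\big(X(1+d\log X)\big)^{d/2}+s^{-1/2}\log^{d/2}(e/s).$$
So $f_n$ is tame by (1.3). We have $\varrho(s)\le s^{-2}\varrho(1)$. By (5.1) and Hölder's inequality,
$$\phi(s)\log\frac{e\varrho(s)}{\varrho(1)}\le Cs^{2/d-1}\int_0^sf_n^{2/d}\le C\Big(\int_0^sf_n\Big)^{2/d}.$$
Similarly,
$$\int_0^\delta\mu^*\varrho\le\int_0^\delta\phi(s)\frac{ds}s\le C\int_0^\delta X(v)v^{2/d-1}dv\le C\Big(\int_0^\delta f_n\Big)^{2/d}\Big(\int_0^1\frac{dv}{v\log^{d/(d-2)}(e/v)}\Big)^{1-2/d}.$$
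The last integral is finite, which proves (6.2).

*Step 3: $d=2$.* Let $\Phi(t)=t\log(e+t)$ and $r_n(s)=\int_s^1b_n\,dv/v$. Then $\varrho\le4(b_n^{**}+r_n)$. For large $n$ we also have $\varrho(1)\ge1/(4\langle\mu\rangle)\ge c$. Put $f_n=a_n(\Phi(b_n)+\Phi(r_n))$. By the inequalities of Jensen and Chebyshev,
$$\phi(s)\log\frac{e\varrho(s)}{\varrho(1)}\le Cs\,a_n^{**}(s)\big(\Phi(b_n^{**}(s))+\Phi(r_n(s))\big)\le C\int_0^sf_n.$$
Splitting according to whether $b_n(v)\le\sqrt{s/v}$, we also find
$$\int_0^\delta a_nb_n^{**}=\iint_{v\le s\le\delta}\frac{a_n(s)b_n(v)}s\,dv\,ds\le2\int_0^\delta a_n+2\int_0^\delta a_nb_n\log b_n.$$
This proves (6.2). By (1.3), $a\Phi(\tilde b)$ is integrable, so $a_n\Phi(b_n)$ is tame. It remains to show that $a_n\Phi(r_n)$ is tame.

Let $S(s)=\{v\in(s,1]:\theta_n(v)<\theta_n(s)\sqrt{v/s}\}$ and $r_n'(s)=\int_{S(s)}b_n\,dv/v$. A change of variables gives
$$r_n\le2\tilde b(\theta_n)+r_n',$$
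and $a_n\Phi(\tilde b(\theta_n))$ is tame. Apply Jensen's inequality with the probability measure $\frac12s^{1/2}v^{-3/2}dv$ on $(s,\infty)$. Since $\Phi(Lt)\le L^2\Phi(t)$ for $L\ge1$, we get
$$\Phi(r_n'(s))\le2\int_{S(s)}\sqrt{v/s}\;\Phi(b_n(v))\,\frac{dv}v.$$
For $v\in S(s)$ we have $a_n(s)\le a(\theta_n(v)\sqrt{s/v})$. Put $h_t(w)=\Phi(b(w))\int_0^ta(w\sigma)\,d\sigma$. Substituting $\sigma=\sqrt{s/v}$ and splitting at $v=\sqrt\delta$, we obtain
$$\int_0^\delta a_n\Phi(r_n')\le4\int_0^{\sqrt\delta}h_1(\theta_n)+4\int_0^1h_{\delta^{1/4}}(\theta_n).$$
Each $h_t$ is non-increasing, and
$$\int_0^1h_1=\int_0^1a(s)\int_s^1\Phi(b(w))\frac{dw}w\,ds\le\int_0^1a\,\Phi(\tilde b)<\infty.$$
By dominated convergence, $\int_0^1h_t\to0$ as $t\to0$. Tameness now follows from (6.1). ∎

*Proof of Theorem 1.6 (ii).* For $d\ge3$ let $\hat b=b$ and $g=ab\log(ab)$. For $d=2$ let $\hat b=\tilde b$ and $g=a\tilde b\log\tilde b$. Extend $a,b,\hat b$ by $1$ to $(1,\infty)$. By assumption, $\int_0^1g^{d/2}=\infty$.

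*Step 1: Definition of the environment.* Let $(\xi_x)_{x\in\mathbb Z^d}$ be independent and uniform on $(0,1)$, and put
$$W(y)=\min_x\xi_x(1+|x-y|_\infty)^{4d}.$$
The minimum is almost surely attained. The distribution function $F_W$ of $W(y)$ is continuous, and $F_W(s)\le C_4s$ by a union bound. So $U(y)=F_W(W(y))$ is uniform on $(0,1)$, and $U\le C_4W$.

For $x'$ in the block $2y+\{0,1\}^d$, give the edge $\{x',x'+e_j\}$ conductance $a(U(y))$ if $x'_j$ is even and $1/b(U(y))$ if $x'_j$ is odd. Then translate the configuration by an independent uniform vector in $\{0,1\}^d$.

The result is stationary, and every edge has law $F$. Before the translation, the configuration is a factor of an i.i.d. field under the shifts in $2\mathbb Z^d$. Hence the result is ergodic.

*Step 2: Traps.* Fix $x$, and let $\zeta=2^{4d}C_4\xi_x$ and $J=\lceil\zeta^{-1/(4d)}\rceil$. The block $x$ has $\mu$-mass at least $a(\zeta)$. The blocks at $\ell^\infty$-distances $j$ and $j+1$ from $x$ are joined by at most $C(1+j)^{d-1}$ edges. Each of these has conductance at most $1/b(\zeta(1+j)^{4d})$.

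Optimising over functions of this distance, we find $f$ equal to $1$ on block $x$ and vanishing beyond distance $J$, with
$$\mathcal E^\omega(f)\le C\Big(\sum_{j=0}^J(1+j)^{1-d}\,b\big(\zeta(1+j)^{4d}\big)\Big)^{-1}\le\frac C{\hat b(\zeta)}.$$
For $d\ge3$ the last step uses only the term $j=0$. For $d=2$ it also compares the sum with $\frac18\int_\zeta^1b\,dv/v$.

*Step 3: Conclusion.* Since $\int g^{d/2}=\infty$, the second Borel–Cantelli lemma gives, almost surely, a sequence $|x|\to\infty$ along which $g(\zeta)/|x|^2\to\infty$. By the first Borel–Cantelli lemma, $\xi_x\ge|x|^{-2d}$ for all but finitely many $x$. So $J\le C|x|^{1/2}$.

Let $n=8|x|_1$. The support of $f$ lies in $B(n/2)$ and has $o(n^d)$ points. By the ergodic theorem its $\mu$-mass is $o(n^d)$, while $\mu(B(n/2))\ge cn^d$.

Suppose that $C_{\rm PH}(0,n)\le M$ for all large $n$. Lemma 5.1 then gives, for large $n$,
$$\sum\mu f^2\le n^2\mathcal E^\omega(f)\le Cn^2/\hat b(\zeta).$$
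Hence $a(\zeta)\hat b(\zeta)\le Cn^2$ and $\mu(\{f>1/2\})\le Cn^2/\hat b(\zeta)$. Applying Lemma 5.1 once more, now to $(f-1/2)_+$, we get
$$a(\zeta)\,\hat b(\zeta)\log\big(n^{d-2}\hat b(\zeta)\big)\le C_Mn^2.$$
For $d=2$ this says that $g(\zeta)\le C_Mn^2$. For $d\ge3$ it implies the same bound, because $\log(a(\zeta)b(\zeta))\le C\log n$. This contradicts the choice of the sequence. ∎

## Appendix A. Technical estimates

**Lemma A.1.** *Let $(\phi_k)$ be a non-negative sequence and $T>0$. If $\sum_{k\ge k_0}\phi_k\le T/4$ and $k\phi_k\le T/4$ for all $k\ge k_0$, then*
$$D_\phi(T)\le k_0+1+T^{-1}\Big(\sum_{k<k_0}\sqrt{\phi_k}\Big)^2.$$
*Conversely, if $D_\phi(T)<\infty$, then $\sum\phi_k<\infty$ and $\sup k\phi_k<\infty$.*

*Proof.* The hypotheses give
$$K_\phi(\lambda)\le k_0+1+T\lambda/4,\qquad\Psi_\phi(\lambda)\le T\lambda/4+\sqrt\lambda\sum_{k<k_0}\sqrt{\phi_k}.$$
Now maximise over $\lambda$. Conversely, $\Psi_\phi(1)<\infty$ implies $\sum\phi_k<\infty$. The choice $\lambda=2/\phi_k$ gives $k\le D_\phi(T)+2T/\phi_k$. ∎

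**Lemma A.2.** *Let $f$ be holomorphic with $|f|\le1$ on $\mathbb H=\{\operatorname{Re}z>1/32\}$, and let $I=[1/16,1]$. Then for every $t\in I$,*
$$\int_I\log\frac1{|f(s)|}\,ds\le C\log\frac1{|f(t)|}.$$

*Proof.* We may assume $f\not\equiv0$. By the Riesz decomposition, $-\log|f|$ is the sum of a non-negative harmonic function and of the Green functions $G_{\mathbb H}(\cdot,z_i)$, where $z_i$ runs over the zeros of $f$. It suffices to treat each summand.

Fix a compact neighbourhood of $I$ in $\mathbb H$. The classical Harnack inequality deals with the harmonic part and with the zeros outside this neighbourhood. For the remaining zeros, $\int_IG_{\mathbb H}(s,z_i)\,ds\le C$ and $G_{\mathbb H}(t,z_i)\ge c$. ∎

## References

[1] A. Alvino, G. Trombetti. Sulle migliori costanti di maggiorazione per una classe di equazioni ellittiche degeneri. *Ricerche Mat.* 27 (1978).

[2] S. Andres, J.-D. Deuschel, M. Slowik. Harnack inequalities on weighted graphs and some applications to the random conductance model. *Probab. Theory Related Fields* 164 (2016). arXiv:1312.5473.

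[3] S. Armstrong, B. Avelin, C. De Filippis, T. Kuusi, G. Mingione. Coarse-grained ellipticity and De Giorgi–Nash–Moser theory. arXiv:2601.05690.

[4] S. Armstrong, B. Avelin, T. Kuusi, A. Turpeinen. Coarse ellipticity and De Giorgi–Nash–Moser theory in the optimal range. arXiv:2610.11879.

[5] M. T. Barlow, B. M. Hambly. Parabolic Harnack inequality and local limit theorem for percolation clusters. *Electron. J. Probab.* 14 (2009).

[6] P. Bella, M. Schäffner. Quenched invariance principle for random walks among random degenerate conductances. *Ann. Probab.* 48 (2020). arXiv:1902.05793.

[7] P. Bella, M. Schäffner. Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations. *Comm. Pure Appl. Math.* 74 (2021).

[8] P. Bella, M. Schäffner. Non-uniformly parabolic equations and applications to the random conductance model. *Probab. Theory Related Fields* 182 (2022). arXiv:2009.11535.

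[9] E. Bombieri, E. Giusti. Harnack's inequality for elliptic differential equations on minimal surfaces. *Invent. Math.* 15 (1972).

[10] A. Cianchi, V. Maz'ya. Bounds for eigenfunctions of the Laplacian on noncompact Riemannian manifolds. *Amer. J. Math.* 135 (2013). arXiv:1105.4343.

[11] T. Delmotte. Parabolic Harnack inequality and estimates of Markov chains on graphs. *Rev. Mat. Iberoamericana* 15 (1999).

[12] B. Franchi, R. Serapioni, F. Serra Cassano. Irregular solutions of linear degenerate elliptic equations. *Potential Anal.* 9 (1998).

[13] P. Hajłasz, P. Koskela. Sobolev met Poincaré. *Mem. Amer. Math. Soc.* 145 (2000).

[14] W. Hebisch, L. Saloff-Coste. On the relation between elliptic and parabolic Harnack inequalities. *Ann. Inst. Fourier* 51 (2001).

[15] J. Moser. On Harnack's theorem for elliptic differential equations. *Comm. Pure Appl. Math.* 14 (1961).

[16] J. Moser. A Harnack inequality for parabolic differential equations. *Comm. Pure Appl. Math.* 17 (1964).

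[17] N. S. Trudinger. On the regularity of generalized solutions of linear, non-uniformly elliptic equations. *Arch. Rational Mech. Anal.* 42 (1971).
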